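\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\perm}{perm}

\begin{document}

\title[Semigroup identities for tropical matrices]{A short proof that tropical matrices satisfy a semigroup identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of Shitov's theorem that tropical $3\times3$ matrices satisfy an explicit non-trivial semigroup identity. The same proof works for matrices of every size.
\end{abstract}

\maketitle

\section{What is proved here?}

The \textit{tropical product} of real matrices $A$ and $B$ of compatible sizes is the matrix $AB$ with entries $\min_t\{A_{it}+B_{tj}\}$. Izhakian and Margolis~\cite{IzMar} found a non-trivial identity for this product on $2\times2$ matrices and asked about larger sizes. Identities for triangular matrices were given by Izhakian~\cite{IzIden} and Okni\'nski~\cite{Okni}. Shitov~\cite{Shi} settled the full $3\times3$ case, and Izhakian and Merlet~\cite{IzMer} later extended his result to all sizes.

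\begin{thm}[\cite{Shi} for $n=3$; \cite{IzMer} in general]\label{thmexist}
For every $n$, the semigroup of tropical $n\times n$ matrices satisfies an explicit non-trivial identity in two letters.
\end{thm}

Both proofs follow a plan due to Shitov: either some product of the two given matrices factors through a smaller dimension, or the matrices behave like triangular ones. In~\cite{Shi}, this requires sign-singularity, determinants over a ring of formal sums, the Hungarian method, rank theorems from~\cite{AGG}, and an induction for diagonally dominant matrices. The proof in~\cite{IzMer} uses the multiplicativity of the permanent on nonsingular products, a comparison of tropical and factor ranks, the identities of triangular matrices, and their transfer to nonsingular matrices. We keep the plan, but both of its halves now come from a single lemma on shortest walks. Our contributions are the following:

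\noindent (1) we prove Theorem~\ref{thmexist} without quoting any result. The two alternatives are told apart by the diagonal of one product, and the identity needed for the second alternative is obtained by applying one inequality twice. No theory of singular, triangular or diagonally dominant matrices is involved;

\noindent (2) for $n=3$, we also give a short derivation of the particular identity stated in~\cite[Theorem~15]{Shi}, and we find one of length $4260$.

\medskip

Several ideas are borrowed. The pair $A^NB^N$, $B^NA^N$ and the descent to smaller matrices come from~\cite[Corollary~5 and Lemma~7]{Shi}. Part~(a) of our Lemma~\ref{lemloop}, including the idea of inserting a cycle, is a form of~\cite[Lemma~2.5]{IzMer}, and it is used in~\cite[Proposition~2.6]{IzMer} to drop an index from a factorization, as we also do. The new steps are the direct passage from the diagonal to such a factorization in Section~4 and the argument of Section~5.

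Section~2 fixes the notation, and Section~3 contains the lemma on walks. The two alternatives are treated in Sections~4 and~5 and combined in Section~6, where the proof of Theorem~\ref{thmexist} ends. Section~7 deals with item~(2), and Section~8 states a question.

\section{Preliminaries}

All products and powers of matrices are tropical, while operations on numbers are the usual ones. The entries of a matrix $X$ are written $X_{ij}$ or $[X]_{ij}$. The relation $X\leq Y$ is meant entrywise; it is preserved by multiplication on either side. A \textit{non-trivial identity} for $\R^{n\times n}$ is a pair of distinct words in two letters that take equal values on every pair of matrices from $\R^{n\times n}$.

A \textit{walk} along a product $M_1\cdots M_r$ is a sequence $\pi(0),\ldots,\pi(r)$ of indices. Its \textit{length} is $r$, its \textit{position} at time $t$ is $\pi(t)$, and its \textit{weight} is $\sum_{t=1}^r[M_t]_{\pi(t-1),\pi(t)}$. Thus $[M_1\cdots M_r]_{ij}$ is the least weight of a walk from $i$ to $j$, and a walk attaining it is called \textit{optimal}. A walk is \textit{closed} if $\pi(0)=\pi(r)$. Two walks \textit{meet} if they have the same position at the same time. The \textit{permanent} $\perm(X)$ is the minimum of $\sum_h X_{h,\sigma(h)}$ over all permutations $\sigma$.

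From now on, $n\geq2$, $m=n-1$ and $N=\operatorname{lcm}(1,\ldots,n)$. For $A,B\in\R^{n\times n}$, we set
\begin{equation}\label{eqwords}
\begin{gathered}
C_1=A^NB^N,\qquad C_2=B^NA^N,\\
S=C_1^m\,C_2\,C_1^m,\qquad T=C_1^{2m+1},\qquad E=S^{(2m+1)N},
\end{gathered}
\end{equation}
and $d_h=[A^N]_{hh}+[B^N]_{hh}$. Since $[XY]_{hh}\leq X_{hh}+Y_{hh}$, any product $M$ of $k$ factors from $\{C_1,C_2\}$ satisfies
\begin{equation}\label{eqdiag}
M_{hh}\leq k\,d_h\quad\text{for all }h.
\end{equation}
We call such a product \textit{tight} if equality holds for all $h$. A \textit{subword} of a product is a block of consecutive factors. Every subword of a tight product is tight, because a strict inequality~\eqref{eqdiag} for the subword would give a strict inequality for the whole product.

\section{A property of matrix powers}

Under either hypothesis below, an optimal walk along $X^{2m+1}$ can be chosen to stand still during its central step.

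\begin{lem}\label{lemloop}
Let $W\in\R^{n\times n}$ and $X=W^p$, where either

\noindent {\rm(a)} $p=N$, or

\noindent {\rm(b)} $p=1$ and $[W^\ell]_{hh}=\ell\,W_{hh}$ for all $h,\ell\in\{1,\ldots,n\}$.

\noindent Then, for any $i$ and $j$, there is an index $h$ such that
\begin{equation}\label{eqloop}
[X^m]_{ih}+X_{hh}+[X^m]_{hj}=[X^{2m+1}]_{ij}.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step~1.} All walks in this proof are along powers of $W$. Let $\pi$ be an optimal walk of length $(2m+1)p$ from $i$ to $j$, and let $K$ be the set of its positions. Among the closed walks in $K$ of lengths $1,\ldots,n$, pick a walk $\gamma$ with the least mean weight per step. We may assume that the length of $\gamma$ divides $p$. In case~(a) this is automatic. In case~(b), a closed walk of length $\ell\leq n$ through $h$ weighs at least $\ell\,W_{hh}$, so $\gamma$ can be taken of length one.

Subtracting a constant from all entries of $W$ affects neither the hypotheses nor the claim, so we may assume that $\gamma$ has weight zero. A closed walk longer than $n$ splits into two shorter closed walks. Hence every closed walk in $K$ now has nonnegative weight.

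\textit{Step~2.} At a position common to $\pi$ and $\gamma$, insert into $\pi$ copies of $\gamma$ of total length $p$. At some time divisible by $p$, the new walk is at a position $h$ on $\gamma$. Cutting it there, we get walks in $K$ from $i$ to $h$ and from $h$ to $j$ whose lengths are divisible by $p$. If one of them is longer than $mp$, then it has the same position at two of the times $0,p,\ldots,np$, and we delete the closed walk between these times. We repeat this until both lengths are at most $mp$, and then bring both up to $mp$ by inserting copies of $\gamma$ at $h$.

None of these operations increases the total weight, so $[X^m]_{ih}+[X^m]_{hj}\leq[X^{2m+1}]_{ij}$. Going around $\gamma$ shows that $X_{hh}\leq0$. Thus the left side of~\eqref{eqloop} is at most the right side, and the opposite inequality holds for every $h$.
\end{proof}

\begin{cor}\label{corineq}
Let $X$ be as in Lemma~\ref{lemloop}. If $Y\in\R^{n\times n}$ satisfies $Y_{hh}\leq X_{hh}$ for all $h$, then $X^m\,Y\,X^m\leq X^{2m+1}$.
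\end{cor}

\begin{proof}
Compare~\eqref{eqloop} with the bound $[X^mYX^m]_{ij}\leq[X^m]_{ih}+Y_{hh}+[X^m]_{hj}$.
\end{proof}

\section{Factorizations for products that are not tight}

A product can fail to be tight only if its optimal closed walks collide.

\begin{lem}\label{lemmeet}
Suppose that a product $M$ of $k$ factors from $\{C_1,C_2\}$ is not tight, and expand it as $M_1\cdots M_r$ with $M_t\in\{A,B\}$. If $n$ walks along $M_1\cdots M_r$ have total weight at most $\sum_h M_{hh}$, then two of them meet.
\end{lem}

\begin{proof}
Let $\sigma$ attain $\perm(A)$. As $\sigma^N$ is the identity, the $n$ walks $h,\sigma(h),\ldots,\sigma^N(h)$ along $A^N$ are closed, and their total weight is $N\perm(A)$. So $\sum_h[A^N]_{hh}\leq N\perm(A)$, and likewise for $B$. Therefore
$$\sum_h M_{hh}<k\sum_h d_h\leq kN\bigl(\perm(A)+\perm(B)\bigr)=\sum_{t=1}^r\perm(M_t).$$
If no two of the given walks meet, then their $t$th steps form a permutation for every $t$. Their total weight is then at least the last sum, a contradiction.
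\end{proof}

\begin{thm}\label{thmloose}
If $S^N$ is not tight, then $E=PQ$ for some $P\in\R^{n\times(n-1)}$ and $Q\in\R^{(n-1)\times n}$.
\end{thm}

\begin{proof}
Expand $X=S^N$ as $M_1\cdots M_r$ with $M_t\in\{A,B\}$. For each $h$, fix an optimal walk $\pi_h$ from $h$ to $h$ along this product. By Lemma~\ref{lemmeet}, two of these walks meet at some time $t$, so some index $c$ is missing from $\pi_1(t),\ldots,\pi_n(t)$. We have $E=X^{2m+1}=LR$, where
$$L=X^mM_1\cdots M_t,\qquad R=M_{t+1}\cdots M_rX^m.$$
Given $i$ and $j$, take $h$ from Lemma~\ref{lemloop}(a) and put $g=\pi_h(t)$. Cutting $\pi_h$ at time $t$ gives
$$L_{ig}+R_{gj}\leq[X^m]_{ih}+X_{hh}+[X^m]_{hj}=E_{ij}.$$
So the minimum defining $[LR]_{ij}$ is attained at an index $g\neq c$. Hence we can delete the $c$th column of $L$ and the $c$th row of $R$ without changing the product.
\end{proof}

\section{An identity for tight products}

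We apply Corollary~\ref{corineq} first to $C_1$ and then to $S$. The two resulting inequalities point in opposite directions.

\begin{thm}\label{thmtight}
If $S^n$ is tight, then $S^m\,T\,S^m=S^{2m+1}$.
\end{thm}

\begin{proof}
The product $S^2$ contains $C_1^{2m}$, and $2m\geq n$. So, for every $\ell\leq n$, the powers $C_1^\ell$ and $S^\ell$ are subwords of $S^n$ and are tight. Thus both $C_1$ and $S$ satisfy hypothesis~(b) of Lemma~\ref{lemloop}. By~\eqref{eqdiag}, we also have
$$[C_2]_{hh}\leq d_h=[C_1]_{hh},\qquad T_{hh}\leq(2m+1)d_h=S_{hh}$$
for all $h$. Corollary~\ref{corineq} with $(X,Y)=(C_1,C_2)$ gives $S\leq T$, and hence $S^{2m+1}\leq S^mTS^m$. With $(X,Y)=(S,T)$, it gives $S^mTS^m\leq S^{2m+1}$.
\end{proof}

\section{The main result}

Here is the explicit form of Theorem~\ref{thmexist}. For each $n\geq2$, we read the formulas~\eqref{eqwords} as defining words $S,T,E$ in the letters $A,B$.

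\begin{thm}\label{thmmain}
Put $\U_1=AB$, $\V_1=BA$ and, for $n\geq2$,
$$\U_n=\U_{n-1}(ES,ET)\,E,\qquad \V_n=\V_{n-1}(ES,ET)\,E.$$
Then $\U_n$ and $\V_n$ are distinct words of the same length, and $\U_n(A,B)=\V_n(A,B)$ for all $A,B\in\R^{n\times n}$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Since $ES$ and $ET$ are distinct words of the same length, the first claim passes from $n-1$ to $n$. Now let $A,B\in\R^{n\times n}$.

If $S^N$ is tight, then so is its subword $S^n$, and Theorem~\ref{thmtight} gives $ETE=ESE$. In the formulas for $\U_n$ and $\V_n$, every $T$ stands between two copies of $E$ and can therefore be replaced by $S$. The two products then coincide, because $\U_{n-1}$ and $\V_{n-1}$ have the same length.

If $S^N$ is not tight, write $E=PQ$ as in Theorem~\ref{thmloose}. Every word $w$ satisfies
$$w(ES,ET)\,E=P\;w(QSP,\,QTP)\;Q.$$
The matrices $QSP$ and $QTP$ have size $n-1$, so the right side is the same for $w=\U_{n-1}$ and $w=\V_{n-1}$.
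\end{proof}

For $n=3$, we have $S=(A^6B^6)^2B^6A^6(A^6B^6)^2$, $T=(A^6B^6)^5$ and $E=S^{30}$. The word $\U_2$ has length $240$, and $\U_3$ has length $448\,200$, about a third of the length of Shitov's identity.

\section{A comment on the words chosen by Shitov}

The proof of Theorem~\ref{thmexist} is complete. In this section we take $n=3$, so that $N=6$, and show that tightness also accounts for the exact identity in~\cite{Shi}. In this dimension, Lemma~\ref{lemmeet} yields a factorization without passing to a power.

\begin{lem}\label{lemthree}
If a product $M$ of factors from $\{C_1,C_2\}$ is not tight, then $M=PQ$ for some $P\in\R^{3\times2}$ and $Q\in\R^{2\times3}$.
\end{lem}

\begin{proof}
Let $\sigma$ attain $\perm(M)$. Expand $M$ in the letters $A,B$, and take an optimal walk from $h$ to $\sigma(h)$ for each $h$. Two of these walks meet by Lemma~\ref{lemmeet}. Exchanging their tails shows that $\perm(M)$ is also attained by a permutation differing from $\sigma$ by a transposition. After permuting rows and columns, we may assume that the two permutations are the identity and $(1\,2)$. For $i,j\in\{1,2\}$, we get
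$$M_{ij}+M_{3-i,3-j}+M_{33}=\perm(M)\leq M_{i3}+M_{3-i,3-j}+M_{3j}.$$
So $M_{ij}\leq M_{i3}+M_{3j}-M_{33}$ for all $i,j$, with equality in the third row and column. Since $M_{11}+M_{22}=M_{12}+M_{21}$, we can write $M_{ij}=p_i+q_j$ for $i,j\in\{1,2\}$. With $p_3$ and $q_3$ large enough, the formula $M_{ij}=\min\{p_i+q_j,\ M_{i3}+(M_{3j}-M_{33})\}$ holds for all $i,j$ and is the required factorization.
\end{proof}

Let $\Gamma(x,y)$ be the concatenation, in any order, of the eight words of length three. Put
$$\Gamma=\Gamma(C_1,C_2),\qquad G=\Gamma(C_1^{146},C_2^{146}),\qquad F_i=\Gamma^3\,C_i\,\Gamma^3,\qquad H_i=GF_i.$$
Shitov substitutes these products into the words
$$\U=x^2y^4x^2\cdot x^2y^2\cdot x^2y^4x^2,\qquad \V=x^2y^4x^2\cdot y^2x^2\cdot x^2y^4x^2.$$
Like him, we quote the fact that $\U=\V$ holds in $\R^{2\times2}$~\cite[Theorem~3.9]{IzMar}. The two manipulations of walks below adapt those in~\cite[Theorem~11 and Lemma~13]{Shi}.

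\begin{thm}[{\cite[Theorem~15]{Shi}}]
For all $A,B\in\R^{3\times3}$, we have
$$\U(H_1,H_1H_2)\,H_1=\V(H_1,H_1H_2)\,H_1.$$
\end{thm}

\begin{proof}
If $H_1$ is not tight, write $H_1=PQ$ by Lemma~\ref{lemthree}. Then $w(H_1,H_1H_2)H_1=P\,w(QP,QH_2P)\,Q$ for every word $w$, and the $2\times2$ identity applies.

Otherwise $G$ is tight, and we show that $F_1=F_2$, so that both sides equal $H_1^{31}$. View $F_i$ as a product of $145$ factors from $\{C_1,C_2\}$. Call a step of a walk a \textit{move} if it changes the position and a \textit{stay} if it does not; its \textit{label} is the factor it uses. A stay at $h$ weighs $d_h$ whatever its label is. Hence it suffices to find, for each $F_i$ and any endpoints, an optimal walk whose central step is a stay. We start with an optimal walk that has as few moves as possible.

\textit{Step~1.} This walk never returns to a position it has left. If it did, it would have a closed piece consisting of $r\leq145$ stays and of $\ell\in\{2,3\}$ moves that form a simple cycle of weight $\omega$. Choose distinct positions $a,b$ on the cycle with $d_a$ largest and $d_b$ least. For any $X,Y,Z\in\{C_1,C_2\}$, the product $XY^{146}Z$ is a subword of $G$. So, along a suitable subword of $G$, we can go around the cycle from $a$ to $a$, keeping the labels of the moves and making $145$ stays at $b$. Tightness gives $\omega+145\,d_b\geq(\ell+145)\,d_a$, and therefore $\omega+r\,d_b\geq(\ell+r)\,d_a$. Thus we can replace the piece by $\ell+r$ stays without increasing its weight, contrary to the choice of the walk.

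\textit{Step~2.} By Step~1, there are at most two moves. If the central step is one of them, then on each side of it there is a copy of $\Gamma$ containing no move. Consider the part of the walk from the start of the left copy to the end of the right copy, and let $h$ be a position in this part with $d_h$ least. Since $\Gamma$ contains all words of length at most two, the moves of this part that lead up to $h$ can be made consecutively inside the left copy with the same labels. In the same way, we make the remaining moves of this part inside the right copy. No position other than $h$ gains stays, so the weight does not increase, and the central step is now a stay at $h$.
\end{proof}

\begin{rem}
By Lemma~\ref{lemthree} and Theorem~\ref{thmtight}, either $S^3$ factors through dimension two or $S^3TS^3=S^7$. So the step from $n=2$ to $n=3$ in Theorem~\ref{thmmain} works with $S^3$ in place of $E$. Daviaud and Johnson~\cite{DJ} proved that
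$$x^2y^3x^3yxyxy^3x^2=x^2y^3xyxyx^3y^3x^2$$
holds in $\R^{2\times2}$. Starting from this identity, we get one for $\R^{3\times3}$ of length $17\cdot240+180=4260$. The shortest earlier identity known to us has length $5832$; see~\cite[Section~3]{Aird}.
\end{rem}

\section{Further work}

The word $E$ has length $2(2n-1)^2N^2$, and $\ln N=n+o(n)$ by the prime number theorem. So the identities in Theorem~\ref{thmmain} have length $e^{n^2+o(n^2)}$, to be compared with the bound $e^{(1/2+\ln2)n^2+o(n^2)}$ of~\cite[Theorem~3.7]{IzMer}. The exponent is quadratic only because $N$th powers are taken anew in each dimension. We do not know whether there are identities of length $e^{O(n)}$.

\end{document}
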